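# Bad Reduction of Quotient Spaces

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A moduli problem over $\mathbb Z$ is usually presented by a reductive group $G$ acting properly on a scheme $X$. The geometric quotient $X/G$ exists by [Kollár97], and more generally by [Keel-Mori97].

The most interesting case is when $X$ is smooth and $X/G$ is projective over $\mathbb Z$. The stack $[X/G]$ is then smooth and proper over $\mathbb Z$. There are many such stacks, for instance those of stable curves. Smooth projective schemes over $\mathbb Z$ are much harder to find, and in small dimension they are severely restricted [Fontaine85]. See [BMP26; Payne26, 4.4] for recent discussions.

One might hope that the difference is only a matter of resolving the singularities of $X/G$.

**1.1 Question.** *Let $G$ act properly on a smooth $\mathbb Z$-scheme $X$, with $X/G$ projective over $\mathbb Z$. Does $X/G$ have a smooth model with good reduction at a given prime $p$?*

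**1.2 Clarification.** The question should be read generously. We allow a ramified extension of $\mathbb Q_p$ and any birational modification. We also allow extra structure, such as a frame of a vector bundle, which is the usual device for removing automorphisms.

Accordingly, a *model* of a variety $Z$ is a smooth projective variety $Y$ with a dominant rational map $Y\dashrightarrow Z$ whose geometric generic fiber is irreducible and rationally connected. The fiber may be a point. Every smooth projective variety birational to $Z\times\mathbb P^r$ is a model of $Z$.

**1.3 Known cases.** The answer is positive for tame actions. Let $\mathcal X$ be a smooth tame stack of finite type over a Noetherian scheme $T$. By [Bergh17; Bergh-Rydh19], its coarse space has a projective birational modification which is smooth over $T$.

For wild actions, it is known that the exceptional divisors of a resolution can be permuted by a ramified Galois action. This is the basic phenomenon for Kummer surfaces at the prime 2; see [Lazda-Skorobogatov23]. The starting idea of Section 3 comes from there. That obstruction disappears after a finite extension of the ground field.

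We show that for wild actions the answer to (1.1) is negative at every prime, and that no field extension helps.

**1.4 Theorem.** *Let $S$ be a finite set of primes containing 2 and 3. There is a smooth $\mathbb Z$-scheme $X$ with a proper action of some $G=GL_N$, such that $[X/G]$ is a Deligne–Mumford stack, $Z=X/G$ is projective over $\mathbb Z$ with geometrically integral generic fiber, and the following hold.*

*(1.4.1) $Z$ is birational to a smooth projective scheme over $\mathbb Z[1/S]$.*

*(1.4.2) If $p\in S$ and $K/\mathbb Q_p$ is a finite extension, then no model of $Z_K$ has good reduction.*

Combining this with (1.3) shows that wild stabilizers cannot be traded for tame ones.

**1.5 Corollary.** *Let $p$ and $K$ be as in (1.4.2). There is no smooth proper tame stack over $\mathcal O_K$ whose coarse space is projective and has generic fiber birational to $Z_K$.* ∎

A similar obstruction occurs for the moduli space of curves.

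**1.6 Theorem.** *Let $p$ be a prime with $p=11$ or $p\ge17$. Let $g\ge(3p+3)/2$ and $n\ge0$, and let $K/\mathbb Q_p$ be a finite extension. Let $Y$ be a model of the coarse space $(\overline M_{g,n})_K$ such that $Y\to(\overline M_{g,n})_K$ is a morphism.*

*Then, after a finite extension of $K$, the Galois module $H^1(X_0(p))(-2)$ is a subquotient of $H^5(Y)$. In particular $Y$ does not have good reduction.*

Thus, for $g\ge18$, no projective resolution of $\overline M_{g,n}$ is smooth over $\mathbb Z$, or over any other ring of algebraic integers.

**1.7 Comments.** (1.7.1) In both theorems the quotient itself has unramified cohomology. The ramification comes from the fixed loci of elements of order $p$, which carry level $p$ structures. The work lies in showing that their cohomology cannot be avoided by a better choice of model.

(1.7.2) These results settle (1.1) in general, but they fall short of the main problems behind it. Theorem (1.6) says nothing about models which map to $\overline M_{g,n}$ only rationally, so it does not decide whether $M_g$ is birational to a smooth projective $\mathbb Z$-scheme. Nor do we decide whether the moduli functors of smooth canonically polarized varieties in [Kollár97] have points over $\mathbb Z$.

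**1.8 Contents of the Sections.** Section 2 gives two criteria for the cohomology of a divisor to survive in the ambient variety. Section 3 shows that every model of a Kummer variety contains divisors lying over nonzero torsion points. Theorem (1.4) is proved in Section 4 by letting the Kummer variety move over a base which is not uniruled. Section 5 proves (1.6).

**1.9 Technical Assumptions.** Fix primes $\ell\ne p$, a finite extension $K/\mathbb Q_p$ and an isomorphism $\overline K\cong\mathbb C$. Write $H^k(V)=H^k_{\text{ét}}(V_{\overline K},\mathbb Q_\ell)$. Assertions not involving the Galois action are checked in the complex topology.

A variety has *good reduction* if it is the generic fiber of a smooth proper algebraic space over $\mathcal O_K$. In that case inertia acts trivially on its cohomology.

We always prove that inertia has infinite image. This is unaffected by finite extensions of $K$. We therefore enlarge $K$ freely, so that the finitely many varieties under discussion are geometrically integral.

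## 2. Cohomology Carried by Divisors

**2.1 Definition.** Let $V$ be smooth and projective. Denote by $T^k(V)$ the image of $H^k(V)$ in $\varinjlim H^k(U)$, where $U$ runs through the dense open subsets of $V$.

**2.2 Lemma.** *The Galois module $T^k(V)$ is a birational invariant. A dominant rational map $V\dashrightarrow V'$ induces an injection $T^k(V')\hookrightarrow T^k(V)$.*

*Proof.* If $g$ is a birational morphism, then $\alpha-g^*g_*\alpha$ vanishes on a dense open set. This gives the first assertion.

For the second, we may assume that the map is a morphism. Every dense open subset of $V$ contains a subvariety which is finite and étale over a dense open subset of $V'$. Taking the trace shows that a class which becomes zero in $T^k(V)$ is already zero in $T^k(V')$. ∎

**2.3 Notation.** Let $w\ge2$ be even. Consider the moduli space of tuples $(E,C,x_1,\dots,x_{w-2})$, where $E$ is an elliptic curve, $C\subset E$ is a subgroup of order $p$, and $x_i\in E$. Let $V_{p,w}$ be a smooth projective variety birational to it. Thus $V_{p,2}=X_0(p)$.

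**2.4 Proposition.** *Inertia at $p$ has infinite image on $T^7(V_{p,8})$ for every $p$. It has infinite image on $T^1(X_0(p))=H^1(X_0(p))$ if $p=11$ or $p\ge17$.*

*Proof.* Take a level $N\ge3$ divisible by $p$, and consider the desingularized $(w-2)$-fold fiber power of the universal elliptic curve of level $N$. By [Deligne69; Scholl90], its cohomology in degree $w-1$ has the parabolic cohomology of weight $w$ as a direct summand.

This summand has only the Hodge types $(w-1,0)$ and $(0,w-1)$. The kernel of restriction to a dense open set is a Hodge substructure in which these types do not occur. Hence the summand injects into $T^{w-1}$.

The variety $V_{p,w}$ is birational to a finite quotient of this fiber power. Taking invariants, we find that $T^{w-1}(V_{p,w})\otimes\overline{\mathbb Q}_\ell$ contains the representation attached to each cuspidal eigenform of weight $w$ on $\Gamma_0(p)$.

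For $w<12$ there are no cusp forms of level one, so each such form is new. Its local component at $p$ is a twist of the Steinberg representation. By [Carayol86], inertia then acts through an infinite unipotent group.

It remains to see that such forms exist. The curve $X_0(p)$ has positive genus if $p=11$ or $p\ge17$. In weight 8,
$$\dim S_8(\Gamma_0(p))=\frac{7(p+1)}{12}-1+\frac{\nu_2}{4}-\frac{\nu_3}{3},$$
where $\nu_2,\nu_3\le2$ are the numbers of elliptic points. This equals 1 for $p=2,3$ and is positive for $p\ge5$. ∎

**2.5 Notation.** Let $Y$ and $V$ be projective varieties with at worst quotient singularities. They are rational homology manifolds, so they satisfy Poincaré duality.

Let $D\subset Y$ be a prime divisor, $i:\tilde D\to Y$ a projective resolution of $D$, and $\pi:\tilde D\to V$ a surjective morphism. We get a Galois equivariant map
$$a=i_*\pi^*:H^k(V)(-1)\to H^{k+2}(Y).$$
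Suppose that $V$ is smooth and that every class in $\ker a$ vanishes on a dense open subset of $V$. Then $T^k(V)(-1)$ is a subquotient of $H^{k+2}(Y)$.

The first criterion concerns horizontal divisors in a fibration.

**2.6 Proposition.** *Let $f:Y\dashrightarrow B$ be a dominant rational map of smooth projective varieties with geometrically irreducible generic fiber. Assume that $B$ is not uniruled.*

*(2.6.1) There are dense open sets $Y^0\subset Y$ and $U\subset B$ such that $f:Y^0\to U$ is smooth and projective.*

*(2.6.2) In the notation of (2.5), assume that $V$ is smooth and that $f\circ i=\nu\circ\pi$ for a surjective, generically finite morphism $\nu:V\to B$. Let $F$ be the geometric generic fiber of $Y^0\to U$. Assume that the irreducible components of $D\cap F$ have linearly independent classes in $H^2(F)$. Then $T^k(V)(-1)$ is a subquotient of $H^{k+2}(Y)$.*

*Proof.* Resolve $f$ by a sequence of smooth blow-ups $Y'\to Y$. Over a point of indeterminacy, the fiber is rationally chain connected and maps nontrivially to $B$. Its image is therefore a union of rational curves. Since $B$ is not uniruled, the preimage of the indeterminacy locus does not dominate $B$. Generic smoothness now gives (2.6.1).

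Shrink $U$ so that $V^0=\nu^{-1}(U)$ is finite and étale over $U$. The open set $i^{-1}(Y^0)$ is proper over $U$, so it equals $\pi^{-1}(V^0)$. Over $U$, the map $a$ is induced by a morphism
$$\nu_*\mathbb Q\to Rf_*\mathbb Q[2].\tag{2.6.3}$$

The induced map of local systems $\nu_*\mathbb Q\to R^2f_*\mathbb Q$ sends a point $v\in\nu^{-1}(u)$ to the class of the divisor $i(\pi^{-1}(v))$ in $f^{-1}(u)$. For general $u$ these divisors are nonzero and have no common components. Hence the map is injective by our assumption.

By [Deligne68; Deligne71], $Rf_*\mathbb Q$ is the direct sum of its shifted cohomology sheaves, and these are semisimple. So (2.6.3) has a left inverse. Therefore $a(\alpha)=0$ implies $\alpha|_{V^0}=0$. ∎

The second criterion concerns contracted divisors. The use of intersection forms to split off a summand is modeled on [deCataldo-Migliorini05].

**2.7 Proposition.** *In the notation of (2.5), let $f:Y\to Z$ be a surjective morphism to a projective variety. Set $W=f(D)$ and assume that $\dim W\le\dim Z-2$. Assume that $f\circ i=\nu\circ\pi$ for a generically finite morphism $\nu:V\to W$.*

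*(2.7.1) If $V$ is smooth, then $T^k(V)(-1)$ is a subquotient of $H^{k+2}(Y)$.*

*(2.7.2) If $\nu$ is finite and birational, then $H^k(V)(-1)$ embeds in $H^{k+2}(Y)$.*

*Proof.* Set $e=\dim D-\dim W\ge1$, and let $h$ be a very ample class on $Y$. The operations $a=i_*\pi^*$ and $b=\pi_*(h^{e-1}\cup i^*(\,\cdot\,))$ come from morphisms of complexes on $Z$,
$$R\nu_*\mathbb Q\xrightarrow{\ a\ }Rf_*\mathbb Q[2]\xrightarrow{\ b\ }R\nu_*\mathbb Q .$$

We compute $ba$ at a general point $w\in W$. Cut $Y$ by the preimages of $\dim W$ general hyperplane sections of $Z$ and by $e-1$ general members of $|h|$. The result is a normal surface $\Sigma$, and we may take $w$ in the chosen linear section. Since $W$ has codimension at least 2, the map $f|_\Sigma$ is generically finite onto its image.

The part of $D\cap\Sigma$ over $w$ is the union of the curves
$$C_v=i(\pi^{-1}(v))\cap\Sigma,\qquad v\in\nu^{-1}(w),$$
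which have no common components. The stalk of $R\nu_*\mathbb Q$ at $w$ has the points $v$ as a basis. The map $a$ sends $v$ to the class of the corresponding branch of $D$, and the $v'$-coordinate of $b$ is evaluation on $C_{v'}$. So the matrix of $ba$ is $(C_v\cdot C_{v'})_\Sigma$.

The curves $C_v$ are contracted by $f$, so this matrix is negative definite. Hence $ba$ is invertible over a dense open subset of $W$, which proves (2.7.1).

In the case (2.7.2), the complex $R\nu_*\mathbb Q=\nu_*\mathbb Q$ is a sheaf with no nonzero local sections supported on a nowhere dense closed subset of $W$. The endomorphism $ba$ is multiplication by a nonzero constant over a dense open set, hence everywhere. Thus $a$ is injective on cohomology. ∎

## 3. Models of Kummer Varieties

In this section the ground field is algebraically closed of characteristic zero. We may assume that it is $\mathbb C$.

**3.1 Notation.** Let $E$ be an elliptic curve. Set
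$$A=(E^p/E)^3,$$
where $E\subset E^p$ is the diagonal. Its dimension is $d=3(p-1)$, and $d>p$ for every prime $p$.

The group $H=\mathbb Z/p$, with generator $\zeta$, acts by cyclically permuting the coordinates in each of the three factors. The class of $(x_1,\dots,x_p)$ in $E^p/E$ is fixed exactly when all cyclic differences $x_{j+1}-x_j$ equal the same point $t$. Then $pt=0$. This gives a canonical isomorphism
$$A^H\cong E[p]^3.$$
The action is free outside $A^H$. We regard $A^H$ also as a subset of $A/H$.

We need the following facts about rationally connected fibrations.

**3.2 Theorem.** *(3.2.1) [GHS03; Colliot-Thélène11] A smooth projective rationally connected variety over the function field of a complex curve, or over $\mathbb C((t))$, has a rational point.*

*(3.2.2) [Kollár93, 5.2 and 7.8] If $Z$ is a projective variety with quotient singularities and $F$ is a model of $Z$, then $\pi_1(F)\cong\pi_1(Z)$.* ∎

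A resolution of $A/H$ has an exceptional divisor over every fixed point. For an arbitrary model the map to $A/H$ need not be a morphism, but enough of these divisors remain.

**3.3 Proposition.** *Let $g:F\dashrightarrow A/H$ be a model.*

*(3.3.1) Some prime divisor of $F$ is mapped to a nonzero point of $A^H$.*

*(3.3.2) The prime divisors of $F$ which are mapped to points of $A^H$ have linearly independent classes in $H^2(F,\mathbb Q)$.*

*(3.3.3) $A/H$ is not uniruled.*

*Proof.* Write $A=\mathbb C^d/\Lambda$. Every element of $\Lambda\rtimes H$ outside $\Lambda$ has a fixed point on $\mathbb C^d$, and these elements generate the group. Hence $A/H$ is simply connected [Armstrong68]. By (3.2.2), so is $F$.

The isogeny $1-\zeta:A\to A$ commutes with $H$ and has kernel $A^H$. It induces a morphism
$$\psi:A/H\to A/H,$$
which is the quotient by the translation action of $A^H$.

Suppose that $0\ne t\in A^H$ fixes the class of $x$. Then $x+t=\zeta^jx$ for some $j\not\equiv0\pmod p$. It follows that $(1-\zeta)x\in A^H$. Also $(1-\zeta)x\ne0$, since otherwise $t=0$. So $\psi$ is an étale $A^H$-torsor over the complement of $A^H\setminus\{0\}$. In particular it is étale over the origin.

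If (3.3.1) fails, this torsor pulls back to the complement of a subset of codimension at least 2 in $F$. That complement is simply connected, so $g$ lifts through $\psi$. This is impossible, because $\deg\psi>1$ and $\mathbb C(A/H)$ is algebraically closed in $\mathbb C(F)$. We have proved (3.3.1).

Next, let $\omega$ be a nonzero translation invariant $d$-form on $A$. Then $\theta=\omega^{\otimes p}$ descends to the smooth locus of $A/H$. Its pull-back $g^*\theta$ is a rational section of $(\Omega_F^d)^{\otimes p}$. It is regular along every divisor which is not mapped into $A^H$.

Let $P$ be a prime divisor mapped to a point of $A^H$, with local equation $t=0$ at a general point. After the substitution $t=s^p$, the map $g$ lifts locally to $A$. Linear coordinates on $A$ centered at the fixed point pull back to $z_j=su_j$, with $u_j$ regular. Thus
$$dz_j=s\Big(\frac{u_j}{p}\frac{dt}{t}+du_j\Big).$$
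It follows that $g^*\theta$ is $t^d$ times a regular section of $\Omega_F^d(\log P)^{\otimes p}$. So $g^*\theta$ vanishes along $P$ to order at least $d-p>0$.

In particular $g^*\theta$ is regular on $F$. Taking $F$ to be a resolution gives a nonzero pluricanonical form, and hence (3.3.3).

Finally, suppose that an integral combination $\sum m_jP_j$ of divisors as in (3.3.2) is homologous to zero. Since $F$ is simply connected, it is the divisor of a rational function $\phi$. For $m\gg0$ the tensor $\phi\cdot(g^*\theta)^{\otimes m}$ is regular on $F$. It is then also regular on a smooth blow-up $F'$ on which $g$ becomes a morphism $g'$.

At points where $g'$ is a submersion to the smooth locus of $A/H$, the tensor $g'^*\theta$ does not vanish, so $\phi$ is regular there. In particular $\phi$ is constant on the general fibers of $g'$. Hence it descends to a rational function $\phi_0$ on $A/H$.

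Let $Q\subset A/H$ be a prime divisor. Apply (3.2.1) to a general curve transversal to $Q$. The resulting section shows that $g'$ is a submersion at some point over a general point of $Q$. So $\phi_0$ has no pole along $Q$. Therefore $\phi_0$ is constant and all $m_j$ are zero. ∎

## 4. Quotients Without Good Models

We now construct the quotient of (1.4). It is a family of products of Kummer varieties over $M_{1,11}$.

**4.1 Construction.** Let $\tau:\overline{\mathcal M}_{1,n}\to\overline{\mathcal M}_{1,1}$ be a forgetful morphism of the stacks of stable curves over $\mathbb Z$. We use the following standard facts [Knudsen83].

The morphism $\tau$ is representable and projective, and it is smooth over $\mathcal M_{1,1}$. If $q$ is a local equation of the cusp, then étale locally $\tau^*q=x_1\cdots x_r$. Here the $x_j$ are the smoothing parameters of the nonseparating nodes, and they are part of a coordinate system over $\mathbb Z$.

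On smooth curves, $\tau$ is canonically the Jacobian. So it is canonically invariant under permutations of the markings. The isomorphisms expressing this extend over the boundary, since the source is normal and the target has finite diagonal.

Let $\mathcal N$ be the fiber product over $\overline{\mathcal M}_{1,1}$ of one copy of $\overline{\mathcal M}_{1,11}$ and three copies of $\overline{\mathcal M}_{1,p}$ for each $p\in S$. The group $H_p=\mathbb Z/p$ cyclically permutes the markings in these three copies simultaneously. This gives an action of $H_S=\prod_{p\in S}H_p$ on $\mathcal N$.

The stack $\mathcal N$ is smooth over $\mathbb Z$ away from $q=0$. Along $q=0$ it is étale locally the product of an affine space with a toric $\mathbb Z$-scheme
$$x_1\cdots x_r=y_1\cdots y_s=\cdots,$$
whose toric boundary is $q=0$.

Such toroidal singularities have a resolution by toric blow-ups which is functorial for étale morphisms preserving the boundary [Illusie-Temkin14, Section 3]. Let $\mathcal N'\to\mathcal N$ be this resolution. It is projective and $H_S$-equivariant. Its local charts are toric schemes of regular fans, so $\mathcal N'$ is smooth over $\mathbb Z$.

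Set $\mathcal X=[\mathcal N'/H_S]$. This is a smooth proper Deligne–Mumford stack over $\mathbb Z$, and its coarse space $Z$ is projective.

The stack $\overline{\mathcal M}_{1,1}$ has a vector bundle on which all stabilizers act faithfully. Pull it back to $\mathcal N'$ and push it forward along the finite étale map $\mathcal N'\to\mathcal X$. The resulting bundle has the same property, so its frame bundle $X$ is an algebraic space. It is affine over $Z$, hence a scheme.

Thus $X$ is smooth over $\mathbb Z$ and $\mathcal X=[X/GL_N]$. The action is proper because $\mathcal X$ is separated, and $Z=X/GL_N$.

**4.2 Proof of (1.4.1).** The stabilizers of $\overline{\mathcal M}_{1,1}$ have order dividing 24. Hence those of $\mathcal X$ have order dividing $24\,|H_S|$. So $\mathcal X$ is tame over $\mathbb Z[1/S]$, and (1.3) applies. ∎

**4.3 Proof of (1.4.2).** Let $E$ be the universal elliptic curve over the function field of $M_{1,11}$. The fiber of $\mathcal M_{1,p}\to\mathcal M_{1,1}$ over $E$ is an open subset of $E^p/E$. Therefore the generic fiber of $Z_K\to(\overline M_{1,11})_K$ is birational to
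$$\prod_{r\in S}A_r/H_r,\qquad A_r=(E^r/E)^3.$$

Fix $p\in S$. Omitting the factor $A_p/H_p$ gives a rational map $Z_K\dashrightarrow B$, where we choose $B$ smooth and projective. Its generic fiber is birational to $A_p/H_p$.

The cusp form of weight 12 and level one gives a nonzero canonical form on a smooth compactification of $M_{1,11}$. So $M_{1,11}$ is not uniruled. The general fibers of $B\dashrightarrow M_{1,11}$ are not uniruled either, by (3.3.3). Hence $B$ is not uniruled.

Let $Y$ be a model of $Z_K$. By (2.6.1), the geometric generic fiber $F$ of $Y\dashrightarrow B$ is smooth and projective. It is a model of $A_p/H_p$. By (3.3.1), some prime divisor of $F$ is mapped to a nonzero point of $A_p^{H_p}=E[p]^3$. Let $D\subset Y$ be the prime divisor that it sweeps out.

The generic point of $D$ is mapped to a nonzero closed point of the finite $K(B)$-scheme $E[p]^3$. Let $V$ be a smooth projective variety whose function field is the residue field of this point. After blowing up, we have morphisms
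$$\tilde D\xrightarrow{\ \pi\ }V\xrightarrow{\ \nu\ }B$$
as in (2.6.2). The components of $D\cap F$ have independent classes by (3.3.2). Therefore
$$T^7(V)(-1)\ \text{ is a subquotient of }\ H^9(Y).$$

Over $K(V)$ the curve $E$ has a point of order $p$, and $V$ dominates $M_{1,11}$. Keep the subgroup generated by this point and seven of the markings, one of which is the origin. We obtain a dominant rational map $V\dashrightarrow V_{p,8}$.

By (2.2) and (2.4), inertia has infinite image on $T^7(V)$, hence on $H^9(Y)$. So $Y$ does not have good reduction. ∎

## 5. The Moduli Space of Curves

Let $p,g,n$ be as in (1.6), and set $h=g-(3p-1)/2\ge2$. We apply (2.7) twice. The first application passes from a model of $\overline M_{g,n}$ to a component of the singular locus. The second passes from that component to $X_0(p)$.

**5.1 Construction.** Let $R$ be the smooth projective curve $y^p=x(x-1)$. It has genus $(p-1)/2$. A generator $\sigma$ of its covering group has three fixed points, lying over $x=0,1,\infty$. Make the following general choices:

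- a point $\lambda$ of the $x$-line;
- an elliptic curve $E$ with a point $t$ of order $p$;
- a curve $C$ of genus $h$ with $n+1$ marked points $c,c_1,\dots,c_n$.

Glue the fiber of $R$ over $\lambda$ to the subgroup $\langle t\rangle\subset E$, so that $\sigma$ corresponds to translation by $t$. Glue $c$ to the point of $R$ over $\infty$. The result is a stable $n$-pointed curve $\Gamma$ of genus
$$1+\frac{p-1}{2}+(p-1)+h=g.$$
The automorphism $\sigma$ extends to $\Gamma$, acting by translation on $E$ and trivially on $C$.

We claim that $\operatorname{Aut}\Gamma=\langle\sigma\rangle$. An automorphism preserves each of the three components and is trivial on the general pointed curve $C$. On $R$ it preserves a general $\sigma$-orbit. Since $\operatorname{Aut}R$ is finite, it agrees there with a power of $\sigma$. Finally, an automorphism of $E$ fixing $p$ points is trivial, as $p>4$.

**5.2 The fixed locus.** Let $\mathcal I$ be the connected component of the inertia stack of $(\overline{\mathcal M}_{g,n})_K$ containing the pairs $(\Gamma,\sigma)$. It is smooth and proper. Its coarse space $I$ is projective and has quotient singularities. Let $W$ be the image of the finite morphism $I\to\overline M_{g,n}$.

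Near $(\Gamma,\sigma)$, the stack $\mathcal I$ is described by the $\sigma$-invariant deformations of $\Gamma$. The action on the smoothing parameter of the node $c$ is nontrivial, so this node persists. The other $p$ nodes are permuted cyclically, so they are smoothed simultaneously by one parameter. The invariant deformations which keep all nodes are those of (5.1). They depend on
$$1+1+(3h-2+n)=3h+n$$
parameters.

Thus $\dim I=3h+n+1$, and the curves of (5.1) are dense in a prime divisor $D_1\subset I$. Moreover $W$ has codimension at least $p$ in $\overline M_{g,n}$.

A general point of $I$ corresponds to a curve $\Gamma_1\cup C$ with one node. Here $\Gamma_1$ is smooth and moves in a 3-dimensional family, and the automorphism group is $\langle\sigma\rangle$. The eigenvalue of $\sigma$ on the tangent line of $\Gamma_1$ at the node is constant in this family, and it distinguishes $\sigma$ from its other powers. So $I\to W$ is birational.

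**5.3 Lemma.** *$H^1(X_0(p))(-1)$ is a subquotient of $H^3(I)$.*

*Proof.* The Torelli map extends to a morphism from $\overline M_{g,n}$ to the Satake compactification of $A_g$. It sends a stable curve to the Jacobian of its normalization [Namikawa73]. Let $f:I\to Z'$ be the induced morphism onto the image.

At a general point of $I$ its value is $J(\Gamma_1)\times J(C)$. By the Torelli theorem,
$$\dim Z'=3+(3h-3)=3h.$$
At a general point of $D_1$ its value is $E\times J(R)\times J(C)$, which does not depend on $\lambda$. So $\dim f(D_1)=3h-2$.

The map $D_1\to f(D_1)$ factors rationally through $X_0(p)\times M_h$, by sending $\Gamma$ to $((E,\langle t\rangle),C)$. The remaining map to $f(D_1)$ is generically finite. Apply (2.7.1) with a suitable smooth projective $V$ birational to $X_0(p)\times M_h$, and then use (2.2). ∎

**5.4 Lemma.** *Let $f:Y\to\overline M_{g,n}$ be as in (1.6). Then some prime divisor of $Y$ is mapped onto $W$.*

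*Proof.* Work over $\mathbb C$. Let $w\in W$ be general and let $N$ be the spectrum of the complete local ring of $\overline M_{g,n}$ at $w$. Then
$$N=\tilde N/\langle\sigma\rangle,\qquad \tilde N=\operatorname{Spec}\mathbb C[[z_1,\dots,z_m]],\qquad \sigma z_j=\epsilon^{a_j}z_j,$$
where $\epsilon$ is a primitive $p$-th root of unity and $1\le a_j\le p$. The cover $\tilde N\to N$ is étale outside $W$.

Suppose that no divisor is mapped onto $W$. Since $w$ is general, the preimage of $W$ has codimension at least 2 in the regular scheme $Y_N$. By purity of the branch locus, the pull-back of the cover extends to a finite étale cover of $Y_N$.

Take general power series $u_j$ and consider the arc $z_j=s^{a_j}u_j(s^p)$ in $\tilde N$. It is equivariant for $s\mapsto\epsilon s$, so it descends to an arc
$$\gamma:\operatorname{Spec}\mathbb C[[s^p]]\to N.$$
Its generic point lies outside $W$, in the open set over which the fibers of $f$ are smooth and rationally connected. The pull-back of the cover to this point is the nontrivial extension $\mathbb C((s))\supset\mathbb C((s^p))$.

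By (3.2.1) and the properness of $f$, the arc $\gamma$ lifts to $Y_N$. The cover therefore extends to an étale cover of $\operatorname{Spec}\mathbb C[[s^p]]$, so it is trivial. This is a contradiction. ∎

**5.5 Proof of (1.6).** Let $D\subset Y$ be a divisor as in (5.4). By (5.2), $I$ is the normalization of $W$, so a resolution of $D$ maps onto $I$. By (2.7.2), $H^3(I)(-1)$ embeds in $H^5(Y)$.

Together with (5.3), this shows that $H^1(X_0(p))(-2)$ is a subquotient of $H^5(Y)$. By (2.4), inertia has infinite image on $H^5(Y)$. ∎

## References

[Armstrong68] M. A. Armstrong, The fundamental group of the orbit space of a discontinuous group, Proc. Cambridge Philos. Soc. 64 (1968).

[Bergh17] D. Bergh, Functorial destackification of tame stacks with abelian stabilisers, Compos. Math. 153 (2017).

[Bergh-Rydh19] D. Bergh and D. Rydh, Functorial destackification and weak factorization of orbifolds, arXiv:1905.00872.

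[BMP26] F. Bernasconi, G. Martin and Zs. Patakfalvi, On surfaces with smooth projective models over $\mathbb Z$, arXiv:2601.13277.

[Carayol86] H. Carayol, Sur les représentations $\ell$-adiques associées aux formes modulaires de Hilbert, Ann. Sci. ENS 19 (1986).

[Colliot-Thélène11] J.-L. Colliot-Thélène, Variétés presque rationnelles, leurs points rationnels et leurs dégénérescences, in: Arithmetic Geometry, Lecture Notes in Math. 2009, Springer, 2011.

[deCataldo-Migliorini05] M. A. de Cataldo and L. Migliorini, The Hodge theory of algebraic maps, Ann. Sci. ENS 38 (2005).

[Deligne68] P. Deligne, Théorème de Lefschetz et critères de dégénérescence de suites spectrales, Publ. Math. IHES 35 (1968).

[Deligne69] P. Deligne, Formes modulaires et représentations $\ell$-adiques, Séminaire Bourbaki 355 (1969).

[Deligne71] P. Deligne, Théorie de Hodge II, Publ. Math. IHES 40 (1971).

[Fontaine85] J.-M. Fontaine, Il n'y a pas de variété abélienne sur $\mathbb Z$, Invent. Math. 81 (1985).

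[GHS03] T. Graber, J. Harris and J. Starr, Families of rationally connected varieties, J. Amer. Math. Soc. 16 (2003).

[Illusie-Temkin14] L. Illusie and M. Temkin, Gabber's modification theorem (absolute case), Exposé VIII, Astérisque 363–364 (2014).

[Keel-Mori97] S. Keel and S. Mori, Quotients by groupoids, Ann. of Math. 145 (1997).

[Knudsen83] F. Knudsen, The projectivity of the moduli space of stable curves II, III, Math. Scand. 52 (1983).

[Kollár93] J. Kollár, Shafarevich maps and plurigenera of algebraic varieties, Invent. Math. 113 (1993).

[Kollár97] J. Kollár, Quotient spaces modulo algebraic groups, Ann. of Math. 145 (1997).

[Lazda-Skorobogatov23] C. Lazda and A. Skorobogatov, Reduction of Kummer surfaces modulo 2 in the non-supersingular case, Épijournal Géom. Algébrique 7 (2023).

[Namikawa73] Y. Namikawa, On the canonical holomorphic map from the moduli space of stable curves to the Igusa monoidal transform, Nagoya Math. J. 52 (1973).

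[Payne26] S. Payne, On the Hodge and Tate conjectures for moduli spaces of curves, arXiv:2605.20453.

[Scholl90] A. J. Scholl, Motives for modular forms, Invent. Math. 100 (1990).
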